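\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\Ft}{\mathbb{F}_2}

\title{Resolving contradictory predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conditional probability, opinion, agreement, communication complexity, noisy channel}
\subjclass[2020]{60E15, 68Q11, 94A15}

\begin{document}

\begin{abstract}
Two experts with a common prior can bring their estimates of the probability of an event within $\eps$ of each other by exchanging $O(\eps^{-2})$ bits. Aaronson, who proved this, asked whether fewer bits are enough. We show that a fixed power of $\log(1/\eps)$ is enough in two settings. In the first, the channel is perfect, the event is arbitrary, and the experts see the two sides of an i.i.d.\ sample of any size from a nontrivial finite source. In the second, the prior and the information are arbitrary, and each transmitted bit is flipped with a fixed probability. We construct an aggregated forecast that neither expert wishes to revise, and we use the noise to compute it without disclosing anything else.
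\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that two experts, Alice and Bob, are asked for the probability of the same event $A$. They start from the same probability space $(\Omega,\calF,\P)$ but they have seen different evidence, represented by $\sigma$-fields $\calG$ and $\calH$. Their answers are $X=\P(A\mid\calG)$ and $Y=\P(A\mid\calH)$. The common prior restricts the joint law of $X$ and $Y$; see \cite{DDM,BPit,ABST}. Burdzy and Pal \cite{BPal} proved that for $\delta<1/2$ the largest possible value of $\P(|X-Y|\geq1-\delta)$ is $2\delta/(1+\delta)$, and their theorem was extended to many experts in \cite{CO}. At $\delta=1/2$ the largest value jumps to $1$. So a common prior makes extreme contradictions unlikely, but it does not make the predictions close. For that, the experts have to talk. Predictions that are common knowledge are equal \cite{Aumann}, and on a finite space experts who keep announcing their predictions eventually reach this state \cite{GP}. The same process serves as a model of prediction markets \cite{DM}. See \cite{CGGR} for versions that do not assume a prior, \cite{FNW,BEHR} for the relation between agreement and accuracy, and \cite{PST} for approximate common knowledge.

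We ask how long the conversation must be. Our answer is that it can be very short as soon as some noise is present, either in the observations or in the channel.

Here is the precise formulation. The $\sigma$-fields $\calG$ and $\calH$ are generated by random variables $\xi$ and $\eta$ that take finitely many values. Each expert may also use private coins, that is, a finite-valued random variable independent of everything else. A \emph{conversation of length} $\ell$ consists of $\ell$ one-bit messages, with the order of speakers fixed in advance. Each message is a function of the speaker's data, the speaker's coins and the bits that the speaker has received. These functions may depend on the prior and are known to both experts. Over the \emph{perfect channel} every bit is received as it was sent. Over the \emph{$p$-noisy channel} the bits are flipped independently with probability $p$, and nobody is told which ones. Let $\calG'$ and $\calH'$ be generated by the data, coins and received bits of Alice and Bob, respectively, at the end of the conversation, and let
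\begin{align*}
X'=\P(A\mid\calG'),\qquad Y'=\P(A\mid\calH').
\end{align*}
All logarithms are to base 2.

Aaronson \cite{Aar} proved that for every prior there is a conversation over the perfect channel such that
\begin{align}\label{aar}
\P(|X'-Y'|>\eps)\leq\delta\qquad\text{and}\qquad \ell=O\big(\delta^{-1}\eps^{-2}\big).
\end{align}
He gave examples in which announcing one's current prediction does take nearly $\eps^{-2}$ steps. For general conversations he obtained a lower bound of order $\log(1/\eps)$, and he asked whether \eqref{aar} can be improved. We know of no published improvement of the power of $\eps$ in either of the two settings below.

Call a probability measure $\mu$ on a finite product set a \emph{nontrivial source} if there are $\mathsf s_0,\mathsf s_1,\mathsf t_0,\mathsf t_1$ such that the numbers $\mu_{ij}=\mu(\mathsf s_i,\mathsf t_j)$ satisfy
\begin{align}\label{nontriv}
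\mu_{00}\mu_{10}>0\qquad\text{and}\qquad \mu_{00}\mu_{11}\neq\mu_{10}\mu_{01}.
\end{align}
In other words, two rows of the matrix $\mu$ overlap but are not proportional. This fails only if the two coordinates are conditionally independent given a random variable that is a function of each of them. In particular, a source with full support is nontrivial unless its coordinates are independent.

\begin{theorem}\label{main}
For every nontrivial source $\mu$ there is $c<\infty$ such that the following holds for all $\eps\in(0,1/2)$. Let $A$ be any event and let
\begin{align}\label{data}
\xi=(\xi_0,s_1,\dots,s_n),\qquad \eta=(\eta_0,t_1,\dots,t_n),
\end{align}
where the pairs $(s_i,t_i)$ are i.i.d.\ with law $\mu$ and independent of the pair $(\xi_0,\eta_0)$. Assume either that $\xi_0$ and $\eta_0$ are constant, or that $n\geq c\log^6(1/\eps)$. Then there is a conversation over the perfect channel, of length at most $c\log^6(1/\eps)$, such that $\E|X'-Y'|\leq\eps$.
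\end{theorem}

\begin{theorem}\label{channel}
For every $p\in(0,1/2)$ there is $c<\infty$ such that for all $\xi$, $\eta$, $A$ and $\eps\in(0,1/2)$ there is a conversation over the $p$-noisy channel, of length at most $c\log^7(1/\eps)$, such that $\E|X'-Y'|\leq\eps$.
\end{theorem}

By Markov's inequality, in both settings the length in \eqref{aar} can be replaced by a power of $\log(1/(\eps\delta))$.

In Theorem \ref{main} the event may depend on the whole sample in any way. The bound does not depend on $n$, although the mutual information between $\xi$ and $\eta$ grows linearly in $n$. The law of $(\xi_0,\eta_0)$ is unrestricted. If the sample has nothing to do with $A$, we obtain the model of imperfectly shared randomness \cite{CGMS}, and the theorem then applies to every prior. In particular, it applies to Aaronson's slow examples once some irrelevant correlated observations have been added to them.

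We do not settle Aaronson's question for the perfect channel and a completely arbitrary prior. Our method needs noise that the speaker does not observe, and it says nothing, for instance, about independent $\xi$ and $\eta$ and a perfect channel. The exponents 6 and 7 have not been optimized. We count only bits and make no claim about the computations needed to find the conversation.

The difficulty of the problem is that agreement is not monotone in information. A message that removes one discrepancy may carry information that creates another, so it is not enough to compute a good forecast. We first find a forecast that both experts would accept if they learned nothing but its value. It is produced by a binary search, arranged so that the path of the search is a function of its result. We then use the noise to run the search while hiding everything except the result.

Several ingredients are borrowed. Choosing a forecast at a sign change of the bets against it, with randomization between two neighboring values, is a known device in calibration and defensive forecasting \cite{Foster,VTS,FH}, and such a sign change is commonly located by bisection. The idea of replacing a trusted mediator by a secure computation is standard in game theory; see \cite{Halpern}, and see \cite{PSSZ} for the limits of unmediated conversation. We compute with secret shares as in \cite{GMW,Beaver}. That noise makes this possible goes back to \cite{CK,Kilian}. Since $A$ may depend on the very sample that supplies the noise, we need protection against leakage, for which we adapt the correlation extractors of \cite{IKOS,GIMS}. We prove the versions that we use, except for the leftover hash lemma.

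Before turning to the proofs, we show that a logarithmic number of bits is necessary in both settings. The short argument is essentially that of \cite{Aar}.

\begin{proposition}\label{lower}
For every $\eps\in(0,1/2)$ there are $\xi_0$, $\eta_0$ and $A$ such that for data of the form \eqref{data}, with any $\mu$ and any $n\geq0$, and over either channel, every conversation with $\E|X'-Y'|\leq\eps$ has length at least $\log(1/(10\eps))$.
\end{proposition}

\begin{proof}
Let $K=\lceil1/\eps\rceil$. Let $\xi_0$ and $V$ be independent of each other and of the sample, and uniform on $\{1/K,2/K,\dots,1\}$. Let $\eta_0$ be constant and $A=\{V\leq\xi_0\}$. Then $X'=\xi_0$ after any conversation. Bob's data and coins are independent of $\xi_0$. Given these, $Y'$ takes at most $2^\ell$ values, and each of them is within $2\eps$ of at most $4\eps K+1\leq5\eps K$ values of $\xi_0$. Hence $1/2\leq\P(|X'-Y'|\leq2\eps)\leq5\eps2^\ell$.
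\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We divide the proof into lemmas. Lemmas \ref{search}--\ref{program} construct the forecast and are valid for arbitrary $\xi$ and $\eta$. Lemmas \ref{keys}--\ref{secure} show how the experts can compute it.

\begin{notation}
Fix $\eps\in(0,1/2)$ and let
\begin{align*}
k=\lceil\log(1/\eps)\rceil+5,\qquad M=2^k,\qquad Z=\bone_A.
\end{align*}
The possible forecasts are $\pi_j=j/(M-1)$ for $0\leq j\leq M-1$. For a finite-valued random variable $V$ and a random index $J$, let
\begin{align}\label{Delta}
\Delta(V,J)=\E\big|\P(A\mid V,J)-\pi_J\big|=\max_{|\phi|\leq1}\E\big[(Z-\pi_J)\phi(V,J)\big].
\end{align}
This is the mean amount by which an expert who knows $V$ would correct the announced forecast $\pi_J$. We call two random variables \emph{$\tau$-close} if the total variation distance between their laws is at most $\tau$. Implied constants depend at most on $\mu$.
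\end{notation}

\begin{lemma}\label{stable}
(i) If $(Z,V,J)$ and $(Z,V',J')$ are $\tau$-close then $\Delta(V',J')\leq\Delta(V,J)+2\tau$.

(ii) If $V'$ is a function of $(V,J,Q)$, where $Q$ is independent of $(Z,V,J)$, then $\Delta(V',J)\leq\Delta(V,J)$.
\end{lemma}

\begin{proof}
Use the second formula in \eqref{Delta}. For (i), note that the integrand is bounded by 1. For (ii), average the test function over $Q$.
\end{proof}

\begin{notation}
Let $\Theta$ be uniform on $[-1/M,1/M)$ and $U$ uniform on $[0,1)$, independent of each other and of everything else. Given $w=(w_0,\dots,w_{M-1})\in[-2,2]^M$, put
\begin{align}\label{numbers}
\tilde w_j=w_j+\Theta,\qquad \hat w_j=(1-U)\tilde w_j+U\tilde w_{j+1},
\end{align}
where $\hat w_j$ is defined for $j\leq M-2$. We define an index $J(w)$ by the following \emph{search}. If $\tilde w_0\leq0$, let $J(w)=0$. Otherwise, if $\tilde w_{M-1}>0$, let $J(w)=M-1$. In the remaining case start with $I=\{0,\dots,M-1\}$ and repeat the following step, in which $m$ and $m+1$ are the two middle elements of $I$.
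\begin{enumerate}
\item[(a)] If $\tilde w_m\leq0$, replace $I$ by its left half.
\item[(b)] If $\tilde w_m>0$ and $\tilde w_{m+1}>0$, replace $I$ by its right half.
\item[(c)] If $\tilde w_m>0\geq\tilde w_{m+1}$, stop. Let $J(w)=m+1$ if $\hat w_m>0$, and $J(w)=m$ otherwise.
\end{enumerate}
At all times $\tilde w$ is positive at the first element of $I$ and nonpositive at the last. So case (c) occurs at the latest when $I$ has two elements.
\end{notation}

\begin{lemma}\label{search}
Let $w\in[-2,2]^M$ and $J=J(w)$.

(i) For $z\in\{0,1\}$ we have $\E[(z-\pi_J)w_J]\leq7/M$.

(ii) Suppose that $J'$ is obtained by the same search after each of the numbers in \eqref{numbers} has been changed by at most $\theta$, possibly in a random way. Then $\P(J'\neq J)\leq2M^2\theta$.
\end{lemma}

\begin{proof}
(i) Condition on $\Theta$. In the two boundary cases $(z-\pi_J)\tilde w_J\leq0$. In the remaining case the search stops at a pair $m,m+1$ that does not depend on $U$, and
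\begin{align*}
\P(J=m+1\mid\Theta)=\frac{\tilde w_m}{\tilde w_m-\tilde w_{m+1}}.
\end{align*}
Hence $\E[\tilde w_J\mid\Theta]=0$, and therefore
\begin{align*}
\E[(z-\pi_J)\tilde w_J\mid\Theta]=\E[(\pi_m-\pi_J)\tilde w_J\mid\Theta]\leq\frac3{M-1}\leq\frac6M.
\end{align*}
Replacing $\tilde w_J$ by $w_J$ changes the left hand side by at most $1/M$.

(ii) The search depends only on the signs of the $2M-1$ numbers in \eqref{numbers}. Each of them is the sum of $\Theta$ and a term independent of $\Theta$. The density of $\Theta$ is at most $M/2$, so each of them lies in $[-\theta,\theta]$ with probability at most $M\theta$. If none of them does, then $J'=J$.
\end{proof}

In the next lemma, $a(x,j)$ may be thought of as the stake that Alice, having observed $\xi=x$, would put on $A$ at the price $\pi_j$. The lemma says that the stakes can be made optimal against the forecast that they themselves generate.

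\begin{lemma}\label{fixed}
For all finite-valued $\xi,\eta$ and every event $A$ there are functions $a(x,j)$ and $b(y,j)$ with values in $[-1,1]$ such that $J=J\big(a(\xi,\cdot)+b(\eta,\cdot)\big)$ satisfies
\begin{align*}
\Delta(\xi,J)+\Delta(\eta,J)\leq7/M.
\end{align*}
\end{lemma}

\begin{proof}
The pairs $(a,b)$ form a finite-dimensional cube. For each pair define $J$ as in the statement and let
\begin{align*}
\alpha(x,j)=\E\big[(Z-\pi_j)\bone_{\{\xi=x,\,J=j\}}\big],\qquad
\beta(y,j)=\E\big[(Z-\pi_j)\bone_{\{\eta=y,\,J=j\}}\big].
\end{align*}
By Lemma \ref{search}(ii), these are continuous functions of $(a,b)$. Consider the map that sends $(a,b)$ to $(a+\alpha,b+\beta)$ and then truncates every coordinate to $[-1,1]$. By Brouwer's theorem it has a fixed point. At the fixed point, $a(x,j)=1$ if $\alpha(x,j)>0$ and $a(x,j)=-1$ if $\alpha(x,j)<0$. So $a\alpha=|\alpha|$ and, similarly, $b\beta=|\beta|$. It follows that
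\begin{align*}
\Delta(\xi,J)+\Delta(\eta,J)=\sum_{x,j}|\alpha(x,j)|+\sum_{y,j}|\beta(y,j)|
=\E\big[(Z-\pi_J)(a(\xi,J)+b(\eta,J))\big].
\end{align*}
Condition on $(\xi,\eta,Z)$ and apply Lemma \ref{search}(i).
\end{proof}

\begin{notation}
A \emph{program} is a Boolean circuit, made of constants and two-input AND and XOR gates, that is evaluated in $k$ rounds. In each round both experts feed in some input bits, some gates are evaluated, and one output bit is shown to both experts. A gate may use wires from earlier rounds. The bits that an expert feeds in may depend on that expert's data and coins and on the earlier outputs. The $k$ outputs are read as the binary digits of an index, the most significant first.
\end{notation}

The search looks at only $O(k)$ values of $a$ and $b$, but the experts must be told which values to supply. It is important that this tells them nothing beyond $J$. For example, if they could see that $J=j$ came from the pair $j-1,j$ and not from the pair $j,j+1$, the conclusion of Lemma \ref{fixed} would no longer apply. This is why the search examines both middle elements, and why the program below continues to ask for inputs after the search has stopped.

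\begin{lemma}\label{program}
There is a program with $O(k^3)$ gates and $O(k^2)$ input bits, depending only on $k$, with the following property. For all finite-valued $\xi,\eta$ and every event $A$, the experts can choose their inputs, using private strings of fair coins $\kappa_1$ and $\kappa_2$, so that the output $J^*$ satisfies
\begin{align}\label{ideal}
\Delta\big((\xi,\kappa_1),J^*\big)+\Delta\big((\eta,\kappa_2),J^*\big)\leq11/M.
\end{align}
\end{lemma}

\begin{proof}
Take $a$, $b$ and $J$ from Lemma \ref{fixed}. Round $a$, $b$, $\Theta$ and $U$ down to multiples of $2^{-3k-4}$, and let $J^*$ be the result of the search with the rounded values. The numbers in \eqref{numbers} change by at most $7\cdot2^{-3k-4}\leq M^{-3}/2$. So $\P(J^*\neq J)\leq1/M$ by Lemma \ref{search}(ii), and Lemma \ref{stable}(i) gives
\begin{align*}
\Delta(\xi,J^*)+\Delta(\eta,J^*)\leq11/M.
\end{align*}
The rounded pair $(\Theta,U)$ is uniform on a set of size $2^{5k+9}$. We encode it as $\kappa_1\oplus\kappa_2$, where $\kappa_1$ and $\kappa_2$ are strings of $5k+9$ fair coins. Each of the two strings, taken alone, is independent of $(\xi,\eta,Z,J^*)$. Hence \eqref{ideal} follows from Lemma \ref{stable}(ii).

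It remains to compute $J^*$ by a program. The program remembers the rounded $\Theta$ and $U$, a bit that says whether the search has stopped, and a \emph{filler} bit. At the start of the first round the experts feed in $\kappa_1$, $\kappa_2$ and the rounded values of $a(\xi,j)$ and $b(\eta,j)$ for $j=0$ and $j=M-1$. If one of the boundary cases occurs, the search is marked as stopped, with filler 0 if $J^*=0$ and filler 1 if $J^*=M-1$.

In every round, let $I$ be the set of indices whose leading digits are the outputs shown so far, and let $m$ and $m+1$ be its middle elements. Both experts know $I$. They feed in the rounded values of $a(\xi,j)$ and $b(\eta,j)$ for $j=m$ and $j=m+1$. If the search has stopped, the program outputs the filler. Otherwise $I$ is the current set of the search. The program then outputs 0 in case (a) and 1 in case (b). In case (c) it marks the search as stopped. If the result is $m$, it outputs 0 and sets the filler to 1. If the result is $m+1$, it outputs 1 and sets the filler to 0. Since $m$ is the last element of the left half of $I$ and $m+1$ is the first element of the right half, the outputs are the digits of $J^*$.

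A round involves a bounded number of additions, multiplications and comparisons of numbers with $O(k)$ digits. So it needs $O(k)$ input bits and $O(k^2)$ gates.
\end{proof}

From now on, arithmetic on bits is in the field $\Ft$. The next lemma is the only place where the source is used.

\begin{lemma}\label{keys}
There is $c_1=c_1(\mu)$ such that the following holds for every $K\geq1$. Suppose that the data are as in \eqref{data} and $n\geq c_1K\log(KM)$. Then there is a conversation over the perfect channel, of length at most $c_1K\log(KM)$, after which Alice knows $u,r\in\Ft^K$ and Bob knows $v,r'\in\Ft^K$ with the following properties. Here $\xi^*$ and $\eta^*$ denote everything that Alice and Bob know at that time, and $Q$ is uniform on $\Ft^K$ and independent of $(\xi^*,\eta^*)$.

(i) With probability at least $1-1/M$ we have $r_i+r'_i=u_iv_i$ for all $i$.

(ii) The pair $(u,\eta^*)$ is $1/M$-close to $(Q,\eta^*)$, and $(v,\xi^*)$ is $1/M$-close to $(Q,\xi^*)$.
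\end{lemma}

\begin{proof}
\emph{Step 1}. Recall \eqref{nontriv}, and note that it implies $\mathsf s_0\neq\mathsf s_1$ and $\mathsf t_0\neq\mathsf t_1$. A \emph{trial} consists of two sample pairs $(s,t)$ and $(s',t')$. Alice \emph{accepts} the trial if $\{s,s'\}=\{\mathsf s_0,\mathsf s_1\}$. In that case she sets $\chi=0$ if $s=\mathsf s_0$ and $\chi=1$ otherwise. An accepted trial is a \emph{blank} if $t=t'=\mathsf t_0$, and a \emph{hint} if $\{t,t'\}=\{\mathsf t_0,\mathsf t_1\}$. For each of the two values of $\chi$, the probability that a trial is a blank with this value is $\mu_{00}\mu_{10}>0$. The corresponding probability for a hint is $\mu_{00}\mu_{11}+\mu_{10}\mu_{01}>0$. We draw three conclusions.

First, given Alice's data, the categories of the accepted trials (blank, hint or neither) are i.i.d. Second, given Bob's data and the set of accepted trials, the bits $\chi$ of the blanks are fair, and they are independent of each other and of all the other trials. Third, in a hint Bob can guess $\chi$ from the order of $t$ and $t'$. The guess is correct with probability
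\begin{align*}
\frac{\max(\mu_{00}\mu_{11},\,\mu_{10}\mu_{01})}{\mu_{00}\mu_{11}+\mu_{10}\mu_{01}}>\frac12.
\end{align*}

\emph{Step 2}. The experts use $K$ disjoint batches of $c_2m$ trials each, where $c_2$ and $m$ will be chosen below. In batch $i$ they do the following. Alice announces which trials she accepts. If there are fewer than $m$ hints or fewer than $m$ blanks, Bob announces a failure. Otherwise he tosses a fair coin $v_i$, chooses a uniformly random set $I_{v_i}$ of $m$ hints and a uniformly random set $I_{1+v_i}$ of $m$ blanks, and announces the ordered pair $(I_0,I_1)$. Alice tosses fair coins $z_0$ and $z_1$. She announces $z_0+\chi$ for every trial in $I_0$ and $z_1+\chi$ for every trial in $I_1$. Bob obtains $m$ independent guesses of $z_{v_i}$ from the hints and lets $r'_i$ be the majority guess. Alice sets
\begin{align*}
u_i=z_0+z_1,\qquad r_i=z_0.
\end{align*}
If Bob is right, then $r_i+r'_i=z_0+z_{v_i}=u_iv_i$. After a failure, the rest of the batch is filled with zero messages and the four bits are set to zero.

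A batch uses $O(c_2m)$ sample pairs and $O(c_2m)$ messages. By Hoeffding's inequality, if $c_2$ is large enough then the probability of a failure or a wrong majority in a given batch is exponentially small in $m$. So for some $m=O(\log(KM))$ the probability of a failure or a wrong majority in any batch is at most $1/M$. This proves (i) and the bounds on $n$ and on the length.

\emph{Step 3}. Condition on the absence of failures, an event that is known to both experts. Given Alice's data and coins, the batches are independent and the categories within a batch are exchangeable. So in each batch $(I_0,I_1)$ is uniform among the pairs of disjoint $m$-element sets of accepted trials, whatever the value of $v_i$. Hence $v$ is uniform and independent of $\xi^*$. On Bob's side, each bit $z_{1+v_i}$ enters the conversation only as a sum with the bits $\chi$ of blanks. By the second conclusion of Step 1, these $K$ bits are fair and independent of each other, of $\eta^*$ and of the bits $z_{v_i}$. Hence $u$ is uniform and independent of $\eta^*$. Since failures have probability at most $1/M$, (ii) follows.
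\end{proof}

Lemma \ref{keys} does not say that $u$ is independent of $A$, and it need not be. Messages masked by $u$ could therefore change Bob's prediction. To prevent this we hash $u$, using the following form of the leftover hash lemma \cite[Lemmas 2.2 and 2.4]{DORS}.

\begin{lemma}\label{hash}
Let $u$ be uniform on $\Ft^{2h}$ and independent of $W$, and let $L$ take at most $2^q$ values. Let $\Sigma$ be independent of $(u,W,L)$. Suppose that $\Sigma$ determines a linear map $F:\Ft^{2h}\to\Ft^{h+1}$ with $\P(F(x)=0)\leq2^{-h-1}$ for every $x\neq0$. Then $(F(u),\Sigma,W,L)$ is $2^{(q+1-h)/2}$-close to $(T,\Sigma,W,L)$, where $T$ is uniform on $\Ft^{h+1}$ and independent of $(\Sigma,W,L)$.
\end{lemma}

\begin{notation}
Let $R=O(k^3)$ be twice the number of AND gates in the program of Lemma \ref{program}, and let $q=O(k^2)$ be one plus the number of its input bits. Put
\begin{align}\label{param}
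h=q+1+2\lceil\log(RM)\rceil=O(k^2),\qquad K=2hR=O(k^5).
\end{align}
These numbers depend only on $k$.
\end{notation}

\begin{lemma}\label{secure}
Suppose that the experts know $\xi^*$ and $\eta^*$ satisfying (i) and (ii) of Lemma \ref{keys}, with $K$ as in \eqref{param}. Then there is a further conversation over the perfect channel, of length $O(k^5)$, whose messages determine an index $\hat J$ such that
\begin{align}\label{final}
\Delta(V_1,\hat J)+\Delta(V_2,\hat J)\leq27/M.
\end{align}
Here $V_1$ and $V_2$ denote everything that Alice and Bob know at the end.
\end{lemma}

\begin{proof}
Apply Lemma \ref{program} with $\xi^*$ and $\eta^*$ in place of $\xi$ and $\eta$. We call the resulting run of the program, with output $J^*$, the \emph{ideal run}. It is a function of $(\xi^*,\eta^*,\kappa_1,\kappa_2)$.

\medskip
\emph{Step 1}. We first describe how to multiply a bit of Alice by a bit of Bob. At the start, Alice chooses and announces $\Sigma=(H,\gamma,\gamma')$, where $H\in\Ft^{h\times h}$ and $\gamma,\gamma'\in\Ft^h$ are uniform and independent of each other and of everything else. Let $H'=H+\gamma'\gamma^{\mathsf T}$. For $x=(x^1,x^2)\in\Ft^h\times\Ft^h$ define
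\begin{align*}
F(x)=\big(x^2+Hx^1,\ \langle\gamma,x^1\rangle\big),\qquad
F'(x)=\big(x^1+(H')^{\mathsf T}x^2,\ \langle\gamma',x^2\rangle\big).
\end{align*}
If $x^1\neq0$ then $F(x)$ is uniform on $\Ft^{h+1}$. If $x^1=0$ and $x\neq0$ then $F(x)\neq0$. So $F$ satisfies the assumption of Lemma \ref{hash}. So does $F'$, because $H'$ is uniform and independent of $\gamma'$.

Split the $K$ coordinates into $R$ blocks of length $2h$. Consider one block. Let $(u^1,u^2)$ and $(v^1,v^2)$ be the parts of $u$ and $v$ in this block, and let $\rho$ and $\rho'$ be the sums of the coordinates of $r$ and $r'$ in it. Write
\begin{align*}
F(u^1,u^2)=(d,\bar u),\qquad F'(v^1,v^2)=(e,\bar v).
\end{align*}
On the event $E$ in Lemma \ref{keys}(i) we have $\rho+\rho'=\langle u^1,v^1\rangle+\langle u^2,v^2\rangle$. Therefore
\begin{align}\label{inner}
\rho+\rho'+\langle u^1,e\rangle+\langle d,v^2\rangle=\langle(H+H')u^1,v^2\rangle=\bar u\bar v.
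\end{align}
Suppose that Alice holds a bit $f$ and Bob holds a bit $g$. Alice sends $d$ and $f'=f+\bar u$. Bob sends $e$ and $g'=g+\bar v$. They compute, respectively,
\begin{align*}
f'g'+\bar ug'+\rho+\langle u^1,e\rangle\qquad\text{and}\qquad f'\bar v+\rho'+\langle d,v^2\rangle.
\end{align*}
By \eqref{inner}, on $E$ the sum of these two bits is $(f'+\bar u)(g'+\bar v)=fg$. We call this exchange a \emph{multiplication}. Each multiplication uses a new block.

\medskip
\emph{Step 2}. The experts go through the program, keeping for every wire two bits, called \emph{shares}, one known to each of them. The sum of the shares is meant to be the value of the wire. For an input wire, the share of its owner is the input and the other share is 0. Constants are treated as inputs of Alice. For an XOR gate, each expert adds his or her two shares. For an AND gate whose input wires have shares $(f_1,g_1)$ and $(f_2,g_2)$, they use
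\begin{align*}
(f_1+g_1)(f_2+g_2)=f_1f_2+g_1g_2+f_1g_2+f_2g_1.
\end{align*}
The first term is known to Alice and the second to Bob, and two multiplications provide shares of the other two. For an output wire, both experts announce their shares. The sum is the next digit of $\hat J$, and they use it in choosing their later inputs.

By induction, on $E$ the shares of every wire add up to its value in the ideal run, and in particular $\hat J=J^*$. The length of the conversation is $h^2+2h+2R(h+1)+2k=O(k^5)$.

\medskip
\emph{Step 3}. We now estimate $\Delta(V_2,\hat J)$. Let $W=(\eta^*,\kappa_2)$. Let $L$ consist of $Z$ and all the bits that Alice feeds in during the ideal run. Then $L$ takes at most $2^q$ values, and $\Sigma$ is independent of $(u,W,L)$. By induction on the rounds, $(W,L)$ determines the values of all wires in the ideal run, and hence also $J^*$.

Let $T=(d_i,\bar u_i)_{1\leq i\leq R}$ be the list of the images under $F$ of the blocks of $u$. Let $T^\circ$ be uniform on the same set and independent of everything else. We claim that
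\begin{align}\label{claim}
(T,\Sigma,W,L)\ \text{ is $3/M$-close to }\ (T^\circ,\Sigma,W,L).
\end{align}
Suppose first that $u$ is exactly uniform and independent of $W$. Apply Lemma \ref{hash} to each block, with the preceding blocks added to $W$. The triangle inequality shows that the distance in \eqref{claim} is at most $R\,2^{(q+1-h)/2}\leq1/M$. In general, by Lemma \ref{keys}(ii), the triple $(u,W,L)$ is $1/M$-close to a triple $(\tilde u,W,\tilde L)$ in which $\tilde u$ is uniform and independent of $W$. Indeed, we may generate $\tilde L$ from $(\tilde u,W)$ by the conditional law of $L$ given $(u,W)$, extended arbitrarily to null values. Passing to this triple and back costs $2/M$, which proves \eqref{claim}.

\medskip
\emph{Step 4}. From $(T,\Sigma,W,L)$ one can construct a list of messages from Alice, gate by gate, as follows. Compute Bob's shares by his rules, from $W$, $\Sigma$ and the messages constructed so far. Define Alice's share of each wire to be its value in the ideal run plus Bob's share. In the $i$-th multiplication, where Alice's factor is a share $f_i$ that has already been defined, let her message be
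\begin{align*}
D_i=(d_i,\ f_i+\bar u_i).
\end{align*}
At an output wire, let her message be the corresponding digit of $J^*$ plus Bob's share. Let $\Phi(T,\Sigma,W,L)$ consist of $W$, $\Sigma$ and all these messages. By Step 2,
\begin{align*}
(Z,V_2,\hat J)=\big(Z,\Phi(T,\Sigma,W,L),J^*\big)\qquad\text{on }E.
\end{align*}
Let $V_2^\circ=\Phi(T^\circ,\Sigma,W,L)$. Since $Z$ and $J^*$ are functions of $(W,L)$, it follows from \eqref{claim} and $\P(E)\geq1-1/M$ that $(Z,V_2,\hat J)$ is $4/M$-close to $(Z,V_2^\circ,J^*)$.

For fixed $(\Sigma,W,L)$, the bit $f_i$ is a function of $D_1,\dots,D_{i-1}$. So the map from $T$ to $D=(D_1,\dots,D_R)$ is a bijection. Hence the list $D^\circ$ built from $T^\circ$ is uniform and independent of $(\Sigma,W,L)$. It follows that $(\Sigma,D^\circ)$ is independent of $(Z,W,J^*)$. The messages at the output wires are determined by $W$, $\Sigma$, $D^\circ$ and $J^*$, so $V_2^\circ$ is a function of these four variables. Both parts of Lemma \ref{stable} now give
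\begin{align*}
\Delta(V_2,\hat J)\leq\Delta(V_2^\circ,J^*)+8/M\leq\Delta\big((\eta^*,\kappa_2),J^*\big)+8/M.
\end{align*}
Steps 3 and 4 apply equally to Alice, with $v$ and $F'$ in place of $u$ and $F$. They give $\Delta(V_1,\hat J)\leq\Delta((\xi^*,\kappa_1),J^*)+8/M$. Adding the two bounds and using \eqref{ideal}, we obtain \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be as in \eqref{param} and $n_0=c_1K\log(KM)$. Then $n_0=O(k^6)=O(\log^6(1/\eps))$.

Suppose that $n\geq n_0$. The experts hold the conversation of Lemma \ref{keys} and then that of Lemma \ref{secure}. The total length is $O(k^6)$. The index $\hat J$ is a function of $V_1$ and also of $V_2$. So $\Delta(V_1,\hat J)=\E|X'-\pi_{\hat J}|$ and $\Delta(V_2,\hat J)=\E|Y'-\pi_{\hat J}|$, and \eqref{final} yields
\begin{align}\label{strong}
\E|X'-Y'|\leq\Delta(V_1,\hat J)+\Delta(V_2,\hat J)\leq27/M\leq\eps.
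\end{align}

If $c$ is large enough, the only case left is that $n<n_0$ and $\xi_0,\eta_0$ are constant. Then the experts tell each other all their data. This takes $O(n_0)$ bits and gives $X'=Y'$.
\end{proof}

\section{Proof of Theorem \ref{channel}}

The channel itself will supply the sample. In this section implied constants depend only on $p$.

Alice tosses $n$ fair coins $s_1,\dots,s_n$ and sends them to Bob, who receives $t_1,\dots,t_n$. The pairs $(s_i,t_i)$ are i.i.d.\ and independent of $(\xi,\eta)$. Their law satisfies $\mu(0,0)=\mu(1,1)=(1-p)/2$ and $\mu(0,1)=\mu(1,0)=p/2$, so \eqref{nontriv} holds. The experts now have data of the form \eqref{data}, with the original $\xi$ and $\eta$ in the roles of $\xi_0$ and $\eta_0$. Apply \eqref{strong} with $\eps/2$ in place of $\eps$. For a suitable $n=O(\log^6(1/\eps))$ we obtain a conversation over the perfect channel, of length $\ell=O(\log^6(1/\eps))$, such that
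\begin{align}\label{perfect}
\Delta(V_1,\hat J)+\Delta(V_2,\hat J)\leq\eps/2.
\end{align}

The experts imitate this conversation over the noisy channel. Every bit is sent $m$ times, where $m$ is odd, and is decoded by majority. A given bit is decoded wrongly with probability at most $(4p(1-p))^{m/2}$. So for some $m=O(\log(1/\eps))$ the event $B$ that some bit is decoded wrongly has probability at most $\tau=\eps/10$. The total length is $n+\ell m=O(\log^7(1/\eps))$.

Let $V_1'$ and $V_2'$ be everything that Alice and Bob know at the end, and let $J_1$ and $J_2$ be their decoded versions of $\hat J$. Run the conversation over the perfect channel with the same data and coins. Let $V_1''$ be obtained from $V_1$ by replacing every bit received in that conversation by $m$ copies of it, flipped by the same noise as in the imitation. This noise is independent of $(Z,V_1,\hat J)$, so $\Delta(V_1'',\hat J)\leq\Delta(V_1,\hat J)$ by Lemma \ref{stable}(ii). Outside $B$ we have $(V_1',J_1)=(V_1'',\hat J)$. Hence, by Lemma \ref{stable}(i),
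\begin{align*}
\E|X'-\pi_{J_1}|=\Delta(V_1',J_1)\leq\Delta(V_1,\hat J)+2\tau.
\end{align*}
The same argument applies to Bob, and $J_1=J_2$ outside $B$. In view of \eqref{perfect},
\begin{align*}
\E|X'-Y'|\leq\E|X'-\pi_{J_1}|+\P(B)+\E|Y'-\pi_{J_2}|\leq\eps/2+5\tau=\eps.
\end{align*}
This completes the proof. \qed

\end{document}
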